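\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Asymptotic stability without $\ell_p$ and the dichotomy problem for stable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
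\maketitle

\begin{abstract}
We construct a superreflexive Banach space with an unconditional basis which contains no $\ell_p$, although its tail subspaces satisfy the stability condition of Krivine and Maurey up to an error that tends to zero at any prescribed rate. This answers Iovino's dichotomy problem negatively, even in its isomorphic form. We also show that the dichotomy becomes true when, for $1<p<\infty$, copies of $\ell_p$ are replaced by isometric spreading models.
\end{abstract}

\section{Introduction}\label{sec1}

The purpose of this paper is to decide whether a Banach space that contains no $\ell_p$ must have a subspace in which stability fails hereditarily by a fixed margin. We show that it need not, and then prove a weaker dichotomy that does hold. We first recall where the problem comes from. All spaces are real, and subspaces are closed and infinite-dimensional.

\smallskip

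Tsirelson \cite{Ts} found the first Banach space containing neither $c_0$ nor any $\ell_p$. Aldous \cite{Al} showed that no such example exists inside $L_1$, and Krivine and Maurey \cite{KM} isolated the property responsible for this. A separable Banach space is \emph{stable} if
\begin{equation}\label{stable}
\lim_{i,\U}\lim_{j,\V}\|x_i+y_j\|=\lim_{j,\V}\lim_{i,\U}\|x_i+y_j\|
\end{equation}
for all bounded sequences $(x_i)$, $(y_j)$ and all ultrafilters $\U$, $\V$ on $\N$.

\begin{thm}[Krivine--Maurey]\label{KMthm}
Every infinite-dimensional stable Banach space contains almost isometric copies of $\ell_p$ for some $1\leqslant p<\infty$.
\end{thm}

The failure of stability can be measured. Following Iovino \cite{Io}, an \emph{infinite ladder of gap $\delta>0$} in a space $Y$ is a pair of sequences $(x_i)$, $(y_j)$ in the unit ball $B_Y$ such that, for some number $r$,
\[
\|x_i+y_j\|\leqslant r\quad\text{if } i\leqslant j,\qquad \|x_i+y_j\|\geqslant r+\delta\quad\text{if } i>j.
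\]
Let $\gap(Y)$ be the supremum of the gaps of the infinite ladders in $Y$, or $0$ if there are none. The usual alternating extraction of subsequences shows that $\gap(Y)$ is also the supremum of the difference between the two sides of \eqref{stable}, over all families in $B_Y$ and all ultrafilters on their index sets. In particular, $Y$ is stable exactly when $\gap(Y)=0$.

\smallskip

In Gowers' dichotomies \cite{Go}, a space either has a regular subspace, or has a subspace all of whose subspaces carry an explicit obstruction to regularity. Iovino obtained a result of this kind for stability, in which the ladders are formed with $\|x_i+y_j+c\|$ for a fixed \emph{parameter} $c$.

\begin{thm}[{Iovino \cite[Theorem D]{Io}}]
Let $X$ be a Banach space with a basis and with no stable block subspace. There are a block subspace $Y$, a vector $c\in X$ and $\delta>0$ such that every block subspace of $Y$ carries an infinite ladder of gap $\delta$ with parameter $c$.
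\end{thm}

As he points out, a stable subspace can carry ladders whose parameter lies outside it. Only ladders without a parameter are an obstruction to stability, and this led him to the following problem.

\begin{question}[{The dichotomy problem, \cite[Question 1.1]{Io}}]\label{Q}
Does every Banach space with a basis have a block subspace $Y$ such that either $Y$ is stable, or for some $\delta>0$ every block subspace of $Y$ carries an infinite ladder of gap $\delta$?
\end{question}

A space $Y$ as in the second alternative will be called \emph{uniformly unstable}. If $X$ has a basis $(e_i)_{i\geqslant1}$, we write $X_n$ for the closed span of $(e_i)_{i\geqslant n}$.

\begin{defin}
A Banach space $X$ with a basis is \emph{asymptotically stable} if $\gap(X_n)\to0$.
\end{defin}

Every block subspace has a further block subspace inside $X_n$, so an asymptotically stable space has no uniformly unstable block subspace. Our main result is that Theorem \ref{KMthm} fails for these spaces, however fast $\gap(X_n)$ tends to zero.

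\begin{thm}\label{main}
Let $1<p<\infty$ and let $(\delta_n)$ be a sequence of positive numbers. There is a superreflexive Banach space $X$ with a normalized $1$-unconditional basis such that:
\begin{enumerate}
\item $\gap(X_n)\leqslant\delta_n$ for every $n$;
\item every spreading model of a normalized block sequence of $X$ is $1$-equivalent to the unit vector basis of $\ell_p$;
\item no subspace of $X$ is isomorphic to $c_0$ or to any $\ell_q$, $1\leqslant q<\infty$.
\end{enumerate}
\end{thm}

Taking $\delta_n\to0$ and applying Theorem \ref{KMthm}, we get the following.

\begin{cor}
The answer to Question \ref{Q} is negative. It remains negative if the first alternative is weakened to ``$Y$ has a subspace isomorphic to a stable space''.
\end{cor}

Relaxations of \eqref{stable} have been studied before. Argyros, Negrepontis and Zachariades \cite{ANZ} showed that \eqref{stable} on weakly compact sets is enough to produce $c_0$ or some $\ell_p$. Junge, Kutzarova and Odell \cite{JKO} considered spaces in which iterated limits can be permuted up to a fixed constant, and Kutzarova and Motakis \cite{KuM} built such a space with no asymptotic $\ell_p$ subspace. A small \emph{fixed} error is already compatible with the absence of $\ell_p$, as the Tsirelson spaces of \cite{FJ} with parameter close to $1$ show. These examples do not give an error tending to zero. If the parameter tends to $1$ along the basis, the losses become summable along a subsequence, and $\ell_1$ appears. Note also that the sequences in assertion 1 are arbitrary. The main work lies in handling those with a nonzero weak limit.

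\smallskip

Our second result says what remains true.

\begin{thm}\label{tri}
Every Banach space with a basis has a block subspace $Y$ with one of the following properties:
\begin{enumerate}
\item $Y$ is uniformly unstable;
\item $Y$ contains $\ell_1$;
\item $Y$ is asymptotically stable, and some normalized block sequence of $Y$ has a spreading model $1$-equivalent to the unit vector basis of $\ell_p$, for some $1<p<\infty$.
\end{enumerate}
\end{thm}

By Theorem \ref{main}, there is no $p$ for which the spreading model in the third case can be replaced by a subspace. Theorem \ref{tri} also settles the two test cases proposed in \cite{Io}, the spaces of Tsirelson and Schlumprecht: both have uniformly unstable block subspaces.

\smallskip

The construction uses several known ideas. The description of a lattice norm by an entropy function on the positive cone of $\ell_1$ goes back to Gillespie \cite{Gi} and Kalton \cite{Ka}, and it is central to the solution of the distortion problem by Odell and Schlumprecht \cite{OS1}. Their nearly biorthogonal asymptotic sets are the only deep result needed for Theorem \ref{main}. We combine these sets with a coding in the style of Maurey and Rosenthal \cite{MR} and Gowers and Maurey \cite{GM}, and we allow sums over disjoint sets as in Johnson's modified Tsirelson space \cite{Jo}. The proof of Theorem \ref{tri} adapts arguments on spreading models due to Guerre and Laprest\'e \cite{GL} and to Odell and Schlumprecht \cite{OS2}.

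\smallskip

The space is defined in Section \ref{sec2}. In Section \ref{sec3} we show that none of its normalized block sequences has an upper $\ell_p$ estimate. Section \ref{sec4} estimates the iterated limits of the norm and completes the proof of Theorem \ref{main}. Section \ref{sec5}, which does not use the construction, contains the proof of Theorem \ref{tri}.

\section{Entropy and the definition of the space}\label{sec2}

In this section we build a function $G$ on the positive cone of $c_{00}$ and use it to perturb the variational formula for the $\ell_p$ norm. We fix $p$ and $(\delta_n)$ as in Theorem \ref{main} until the end of Section \ref{sec4}.

\smallskip

For $x\in c_{00}$ and $E\subseteq\N$, let $Ex$ be the restriction of $x$ to $E$. We write $E<F$ if $\max E<\min F$, and use the same notation for vectors through their supports. Let $c_{00}^+$ be the cone of nonnegative vectors. For $u\in c_{00}^+$, put $|u|=\sum_iu_i$ and $u(E)=|Eu|$. We call $u$ a \emph{probability} if $|u|=1$. For a probability $b$ with $\supp u\subseteq\supp b$, let
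\[
H(u)=\sum_iu_i\log\frac{|u|}{u_i},\qquad D(u\|b)=-H(u)-\sum_iu_i\log b_i ,
\]
where the sums run over $\supp u$. We write $h(s,t)$ for $H((s,t))$.

We shall use the following standard properties. The function $H$ is concave and positively homogeneous, hence superadditive. The function $D(\cdot\|b)$ is convex and nonnegative. If $u^1,\ldots,u^m$ have disjoint supports, then
\begin{equation}\label{chain}
H\Big(\sum_lu^l\Big)=\sum_lH(u^l)+H\big((|u^l|)_l\big).
\end{equation}
For positive numbers $a_1,\ldots,a_m$,
\begin{equation}\label{gibbs}
\max_{\lambda\text{ a probability}}\Big(\sum_l\lambda_l\log a_l+H(\lambda)\Big)=\log\sum_la_l .
\end{equation}
We have $h(s,t)\leqslant(s+t)\log2$, and $h(s,t)\leqslant2\sqrt{st}$ because $\log(1+x)\leqslant\sqrt x$. Finally, the log-sum inequality on $Z$ and on its complement gives, whenever $b(Z)>0$,
\begin{equation}\label{ui}
u(Z)\log\frac1{b(Z)}\leqslant D(u\|b)+|u| .
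\end{equation}

We now choose the parameters. Fix $\theta>0$ such that
\[
\frac1s:=\frac1p+2\theta<1,
\]
and put $\varepsilon_k=\theta2^{-k}$ for $k\geqslant1$. Choose positive numbers $\eta_k\leqslant1/130$ decreasing to $0$, and then an increasing sequence of integers $N_k$, such that
\begin{equation}\label{param}
\exp\big(2\eta_k+2h(65\eta_k,1-65\eta_k)\big)\leqslant1+\frac{\delta_k}2,\qquad \log\frac{N_k}2\geqslant\frac{2^{k+1}}{\eta_k}.
\end{equation}

\begin{thm}[{Odell--Schlumprecht \cite[Section 3]{OS1}}]\label{OSthm}
Let $(\rho_K)$ be a decreasing sequence of positive numbers. There are subsets $C_1,C_2,\ldots$ of the unit sphere of $\ell_2$, invariant under changes of signs of the coordinates, such that each $C_K$ is at distance $0$ from every subspace of $\ell_2$, and $|\langle v,v'\rangle|\leqslant\rho_{\min(K,K')}$ whenever $v\in C_K$, $v'\in C_{K'}$ and $K\neq K'$.
\end{thm}

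(The statement for one sequence $(\rho_K)$ tending to $0$ gives it for all sequences, by passing to a subsequence of the sets.) We use it in the following form.

\begin{lem}\label{classes}
There are sets $A_1,A_2,\ldots$ of rational probabilities such that:
\begin{enumerate}
\item for every $K$, every block sequence of rational probabilities has a rational convex combination in $A_K$;
\item $|b\wedge b'|\leqslant N_{\min(K,K')}^{-3}$ whenever $b\in A_K$, $b'\in A_{K'}$ and $K\neq K'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{OSthm} with $\rho_K=N_K^{-3}/3$. Let $A_K$ be the set of rational probabilities $b$ such that $\sqrt b$ is at distance less than $\rho_K$ from $C_K$. If $(u^n)$ is a block sequence of rational probabilities, then $C_K$ is at distance $0$ from the unit sphere of the span of $(\sqrt{u^n})$. Changing signs and approximating the coefficients gives the first assertion. The second follows from $|b\wedge b'|\leqslant\langle\sqrt b,\sqrt{b'}\rangle\leqslant\rho_{\min(K,K')}+\rho_K+\rho_{K'}$.
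\end{proof}

The function $G$ will be a supremum of functions $g$. Each $g$ comes with a finite nonempty set $S(g)\subseteq\N$, its \emph{domain}, and is a positively homogeneous real function on $\{u\in c_{00}^+\mid\supp u\subseteq S(g)\}$.

\begin{defin}
A function is \emph{elementary} if it is identically zero and its domain is a singleton. We consider two operations.
\begin{enumerate}
\item Let $g_1,\ldots,g_m$ be given, let $S_l\subseteq S(g_l)$ be pairwise disjoint nonempty sets, and let $c=(c_1,\ldots,c_m)$ be a rational probability with positive entries. The corresponding \emph{sum} has domain $\bigcup_lS_l$ and is defined by
\[
g(u)=\sum_lg_l(S_lu)-\theta D\big((u(S_l))_l\,\|\,c\big).
\]
\item Let $g'$ and $g''$ have domains $E<F$, let $k=\max E$, and let $b$ be a rational probability with support $F$. The \emph{join of $g'$ and $g''$ along $b$} has domain $E\cup F$ and is defined by
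\[
g(u)=g'(Eu)+g''(Fu)+\theta\Big(h(u(E),u(F))-\frac{|u|}2\Big)-\varepsilon_k\mathbf 1_{u(E)>0}\,D(Fu\|b).
\]
\end{enumerate}
\end{defin}

A sum with $m=1$ just restricts a function to a smaller domain. The family $\widetilde\G$ generated from the elementary functions by these two operations is countable. We can therefore fix an injection $\sigma$ into $\N$ of the set of all tuples $(g,b_1,\ldots,b_r)$, where $r\geqslant0$, $g\in\widetilde\G$ and the $b_l$ are rational probabilities, such that
\[
\sigma(g,b_1,\ldots,b_r)\geqslant\max\big(S(g)\cup\supp b_1\cup\dots\cup\supp b_r\big).
\]

\begin{defin}
Let $g\in\widetilde\G$, $k_0=\max S(g)$ and $N=N_{k_0}$. A probability $b$ is \emph{$g$-special} if
\[
b=\frac{b_1+\dots+b_N}N,\quad\text{where } S(g)<b_1<\dots<b_N\text{ and }b_r\in A_{\sigma(g,b_1,\ldots,b_{r-1})}\text{ for all } r.
\]
The $b_r$ are the \emph{terms} of $b$, and $\sigma(g,b_1,\ldots,b_{r-1})$ is the \emph{code} of $b_r$. The integers $k_0$ and $k_r=\max\supp b_r$, $1\leqslant r\leqslant N$, are the \emph{cuts} of $(g,b)$.

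Let $\G\subseteq\widetilde\G$ be the smallest family that contains the elementary functions, is closed under sums, and contains the join of $g',g''\in\G$ along $b$ whenever $b$ is $g'$-special. For $u\in c_{00}^+$, put
\[
G(u)=\sup\{g(u)\mid g\in\G,\ \supp u\subseteq S(g)\}.
\]
\end{defin}

Note that the code of $b_r$ is at least $k_{r-1}$. Joins can be nested to any depth, and the next lemma shows that their concavity does not accumulate.

\begin{lem}\label{convex}
For every $g\in\G$, the function $g-2\theta H$ is convex. The function $G$ is finite, $G(e_i)=0$ for all $i$, and $G-2\theta H$ is subadditive. If $u$ and $v$ have disjoint supports, then
\begin{equation}\label{quasi}
G(u)+G(v)\leqslant G(u+v)\leqslant G(u)+G(v)+2\theta h(|u|,|v|),
\end{equation}
and the second inequality also holds for each $g\in\G$ on its domain.
\end{lem}

\begin{proof}
For a finite nonempty set $R$, let $\alpha_R=\theta+\sum_{\min R\leqslant k<\max R}\varepsilon_k\leqslant2\theta$. We show by induction on the construction of $g$ that, for every nonempty $R\subseteq S(g)$, the function $g-\alpha_RH$ is convex on the vectors supported in $R$. Since $-H$ is convex, the same is then true with any larger coefficient.

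The elementary case is trivial. If $g$ is a sum, then by \eqref{chain} the function $g-\alpha_RH$ equals, up to a linear term,
\[
\sum_l(g_l-\alpha_RH)(S_lu)-(\alpha_R-\theta)H\big((u(S_l))_l\big),
\]
which is convex. Let $g$ be a join. If $R$ meets only one of $E$ and $F$, then on $R$ the function $g$ equals $g'$ or $g''$ up to a linear term. If $R$ meets both, then $\alpha_R-\varepsilon_k\geqslant\alpha_{R\cap F}$, and $g-\alpha_RH$ equals, up to a linear term,
\begin{multline*}
(g'-\alpha_RH)(Eu)+\big(g''-(\alpha_R-\varepsilon_k)H\big)(Fu)\\-(\alpha_R-\theta)h(u(E),u(F))+\varepsilon_k\mathbf 1_{u(E)=0}\,D(Fu\|b).
\end{multline*}
The first three terms are convex. So is the last, since it is a nonnegative convex function on a face of the cone, extended by zero. This completes the induction.

By homogeneity, each $g-2\theta H$ is subadditive, and hence so is $G-2\theta H$. With \eqref{chain}, this gives the second inequality in \eqref{quasi}, for $g$ and for $G$. An immediate induction gives $g(e_i)\leqslant0$, so $G(e_i)=0$ and $G\leqslant2\theta H$. For the first inequality, let $u,v\neq0$, take functions that almost attain $G(u)$ and $G(v)$, and form their sum over the sets $\supp u$ and $\supp v$, with $c$ close to $(|u|,|v|)/|u+v|$. In the same way, sums of elementary functions give $G\geqslant0$.
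\end{proof}

\begin{defin}
For $x\in c_{00}$ and $u\in c_{00}^+$ with $\supp u\subseteq\supp x$, let
\[
\Lambda(x,u)=\sum_iu_i\log|x_i|+\frac1pH(u)+G(u).
\]
Put $\|0\|=0$, and for $x\neq0$ define $\|x\|$ by
\[
\log\|x\|=\sup\{\Lambda(x,u)\mid u\text{ a probability},\ \supp u\subseteq\supp x\}.
\]
\end{defin}

Without the term $G(u)$, this would be the $\ell_p$ norm, by \eqref{gibbs}. By homogeneity, we have $\Lambda(x,Eu)\leqslant u(E)\log\|Ex\|$ whenever $u(E)>0$.

\begin{prop}\label{norm}
The function $\|\cdot\|$ is a norm, for which $(e_i)$ is normalized and $1$-unconditional. It is $s$-convex with constant $1$, and
\begin{equation}\label{lower}
\|x+y\|^p\geqslant\|x\|^p+\|y\|^p\quad\text{whenever $x$ and $y$ have disjoint supports.}
\end{equation}
\end{prop}

\begin{proof}
Clearly $\|\cdot\|$ is homogeneous, $\|e_i\|=1$, and $\|x\|$ is a nondecreasing function of the numbers $|x_i|$. Let $1\leqslant t\leqslant s$, let $x,y\in c_{00}^+$ be nonzero, and let $z=(x^t+y^t)^{1/t}$. Given a probability $u$ on $\supp z$, write $u=v+v'$ with $v=ux^t/z^t$ and $v'=uy^t/z^t$. We have $z_i^t/u_i=x_i^t/v_i$ on $\supp v$, and likewise for $v'$, so
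\[
\sum_iu_i\log z_i+\frac{H(u)}t=\sum_iv_i\log x_i+\frac{H(v)}t+\sum_iv'_i\log y_i+\frac{H(v')}t+\frac{h(|v|,|v'|)}t .
\]
The function $G+(\frac1p-\frac1t)H=(G-2\theta H)-(\frac1t-\frac1s)H$ is subadditive. Adding it, and using \eqref{gibbs}, we obtain
\[
\Lambda(z,u)\leqslant|v|\log\|x\|+|v'|\log\|y\|+\frac{h(|v|,|v'|)}t\leqslant\frac1t\log\big(\|x\|^t+\|y\|^t\big).
\]
For $t=1$ this gives the triangle inequality, and for $t=s$ it gives $s$-convexity.

Now let $x$ and $y$ have disjoint supports, and let $v$, $v'$ be probabilities on these supports. By \eqref{chain} and \eqref{quasi},
\[
\Lambda\big(x+y,\lambda v+(1-\lambda)v'\big)\geqslant\lambda\Lambda(x,v)+(1-\lambda)\Lambda(y,v')+\frac1ph(\lambda,1-\lambda).
\]
Taking the supremum over $v$, $v'$ and $\lambda$ gives \eqref{lower}.
\end{proof}

We let $X$ be the completion of $(c_{00},\|\cdot\|)$. Its basis is boundedly complete, by \eqref{lower}. A Banach lattice that is $s$-convex for some $s>1$ and has a lower $p$-estimate admits an equivalent uniformly convex norm \cite[Theorems 1.f.1 and 1.f.7]{LT}, so $X$ is superreflexive.

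\section{The failure of upper $\ell_p$ estimates}\label{sec3}

The aim of this section is to prove the following proposition, which will keep $\ell_p$ out of $X$.

\begin{prop}\label{noupper}
For every normalized block sequence $(x_n)$ of $X$,
\[
\sup\Big\{\Big\|\sum_na_nx_n\Big\|\ \Big|\ a\in c_{00},\ \sum_n|a_n|^p=1\Big\}=\infty.
\]
\end{prop}

We first show that one join gains a fixed factor, whatever the block sequence.

\begin{lem}\label{gain}
For every normalized block sequence $(x_n)$, there is a probability $\lambda$ such that $\|\sum_n\lambda_n^{1/p}x_n\|\geqslant e^{\theta/10}$.
\end{lem}

\begin{proof}
For each $n$, choose a probability $u^n$ on $\supp x_n$ and $g_n\in\G$ with $S(g_n)=\supp u^n$ such that
\begin{equation}\label{nearopt}
\sum_iu^n_i\log|(x_n)_i|+\frac1pH(u^n)+g_n(u^n)>-\frac\theta{20}.
\end{equation}
By Lemma \ref{convex}, $g_n$ is continuous on the set of vectors whose support is exactly $S(g_n)$. So we may assume that $u^n$ is rational.

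Apply the first assertion of Lemma \ref{classes} repeatedly, to later and later tails of $(u^n)_{n\geqslant2}$. This produces a $g_1$-special probability $b=\sum_{n\in J}c_nu^n$, where $1\notin J$ and the $c_n$ are positive rationals. Let $g''$ be the sum of the $g_n$, $n\in J$, over their whole domains and with weights $c_n$. Let $g\in\G$ be the join of $g_1$ and $g''$ along $b$.

Write $u=(u^1+b)/2=\sum_n\lambda_nu^n$ and $x=\sum_n\lambda_n^{1/p}x_n$. The two new terms involving $D$ vanish at $u$, so
\[
g(u)=\sum_n\lambda_ng_n(u^n)+\theta\Big(\log2-\frac12\Big).
\]
Moreover $H(u)=\sum_n\lambda_nH(u^n)+H(\lambda)$, and
\[
\sum_iu_i\log|x_i|=\sum_n\lambda_n\sum_iu_i^n\log|(x_n)_i|-\frac1pH(\lambda).
\]
By \eqref{nearopt}, we get $\Lambda(x,u)\geqslant\theta(\log2-\frac12-\frac1{20})>\theta/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noupper}]
We show by induction on $d\geqslant0$ that $(x_n)$ has a block sequence $(y_l)$ such that $\|y_l\|\geqslant e^{d\theta/10}$ and the coefficients of each $y_l$ on $(x_n)$ have $\ell_p$ norm $1$. For $d=0$, take $y_l=x_l$. Given $(y_l)$, apply Lemma \ref{gain} to successive tails of $(y_l/\|y_l\|)$. By $1$-unconditionality, the resulting vectors $\sum_l\lambda_l^{1/p}y_l$ have norm at least $e^{(d+1)\theta/10}$, and their coefficients on $(x_n)$ again have $\ell_p$ norm $1$.
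\end{proof}

\section{Iterated limits and asymptotic stability}\label{sec4}

In this section we compute the iterated limits of the norm on $X_n$, up to a factor $1+\delta_n/2$. For $w,x,y\in c_{00}$, let
\[
M(w,x,y)=\max_{P\subseteq\N}\big(\|Pw+x\|^p+\|P^cw+y\|^p\big)^{1/p}.
\]
The main estimate is the following. It says that a fixed vector $w$ may interact with two later vectors, but essentially only through disjoint parts of its support.

\begin{prop}\label{limits}
Let $w\in c_{00}\cap X_n$, let $(x_i)$ and $(y_j)$ be bounded block sequences, and let $\U$ and $\V$ be nonprincipal ultrafilters. Put $\mu=\lim_{i,\U}\lim_{j,\V}M(w,x_i,y_j)$. Then
\[
\mu\leqslant\lim_{i,\U}\lim_{j,\V}\|w+x_i+y_j\|\leqslant\Big(1+\frac{\delta_n}2\Big)\mu .
\]
\end{prop}

Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\xi_i)$, $(\zeta_j)$ be an infinite ladder of gap $\delta$ in $X_n$. The basis is boundedly complete. So after passing to a common subsequence, there are $\xi,\zeta\in X_n$ and bounded block sequences $(x_i)$, $(y_j)$ such that $\|\xi_i-\xi-x_i\|\to0$ and $\|\zeta_j-\zeta-y_j\|\to0$. Given $\epsilon>0$, take $w\in c_{00}\cap X_n$ with $\|w-\xi-\zeta\|\leqslant\epsilon$, and put
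\[
a=\lim_{i,\U}\lim_{j,\V}\|w+x_i+y_j\|,\qquad a'=\lim_{j,\V}\lim_{i,\U}\|w+x_i+y_j\|.
\]
Then $a\leqslant2+\epsilon$ and $a'-a\geqslant\delta-2\epsilon$. The number $M(w,x_i,y_j)=M(w,y_j,x_i)$ is a continuous function of finitely many bounded quantities, each depending on only one of $i$ and $j$. Its two iterated limits are therefore equal. Proposition \ref{limits}, applied in both orders, gives $a'\leqslant(1+\delta_n/2)a$. Letting $\epsilon\to0$, we get $\delta\leqslant\delta_n$. This proves assertion 1.

When $w=0$, Proposition \ref{limits} holds for every $n$. We may assume from the start that $\delta_n\to0$, and then, for all bounded block sequences,
\[
\lim_{i,\U}\lim_{j,\V}\|x_i+y_j\|^p=\lim_{i,\U}\|x_i\|^p+\lim_{j,\V}\|y_j\|^p .
\]
If $(f_l)$ is a spreading model of a normalized block sequence, this gives $\|\sum_{l=1}^ma_lf_l\|^p=|a_1|^p+\|\sum_{l=2}^ma_lf_l\|^p$. Assertion 2 follows by induction on $m$.

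If $X$ contained $c_0$ or $\ell_q$, some normalized block sequence would be equivalent to the unit vector basis of that space. By assertion 2 the space would be $\ell_p$, contrary to Proposition \ref{noupper}.
\end{proof}

The proof of Proposition \ref{limits} needs two lemmas. The first says that one function $g$ can be close to optimal on only a bounded number of disjoint intervals. For $g\in\G$ and an interval $I$, define the \emph{efficiency}
\[
\eff(g,I)=\sup\Big\{\exp\frac{g(u)-G(u)}\theta\ \Big|\ u\text{ a probability on }I\cap S(g)\Big\}\in[0,1],
\]
with $\eff(g,I)=0$ if $I$ misses $S(g)$.

\begin{lem}\label{few}
For every $\tau>0$, there is a number $C(\tau)$ such that, for every $g\in\G$, any family of pairwise disjoint intervals $I$ with $\eff(g,I)>\tau$ has at most $C(\tau)$ members.
\end{lem}

\begin{proof}
We show by induction on the construction of $g$ that, for all integers $d\geqslant0$ and all pairwise disjoint intervals $I_1,\ldots,I_L$,
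\begin{equation}\label{effsum}
\sum_{t=1}^L\eff(g,I_t)\leqslant Le^{-d/2}+3^d .
\end{equation}
This is clear if $d=0$ or if $g$ is elementary. Let $g$ be a sum and $u$ a probability on $I\cap S(g)$. By \eqref{quasi} and \eqref{gibbs},
\[
\frac{g(u)-G(u)}\theta\leqslant\sum_lu(S_l)\log\big(c_l\eff(g_l,I)\big)+H\big((u(S_l))_l\big)\leqslant\log\sum_lc_l\eff(g_l,I).
\]
So $\eff(g,I)\leqslant\sum_lc_l\eff(g_l,I)$, and \eqref{effsum} passes to $g$.

Let $g$ be a join and $d\geqslant1$. At most one of the intervals contains $k=\max E$. An interval $I$ to the left of $k$ satisfies $\eff(g,I)\leqslant e^{-1/2}\eff(g',I)$, and one to the right satisfies $\eff(g,I)\leqslant e^{-1/2}\eff(g'',I)$. The induction hypothesis for $g'$ and $g''$, with $d-1$, bounds the sum by $1+Le^{-d/2}+2\cdot3^{d-1}$. This proves \eqref{effsum}.

Now choose $d$ with $e^{-d/2}\leqslant\tau/2$, and take $C(\tau)=2\cdot3^d/\tau$.
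\end{proof}

The second lemma describes the outermost joins in an almost optimal computation of $G(u)$.

\begin{lem}\label{parts}
Let $u$ be a probability. There is a partition $\St$ of $\supp u$ with $G(u)=\sum_{S\in\St}G(Su)$ and with the following property. To each $S\in\St$ that is not a singleton, one can attach a function $g\in\G$ with domain $E$ and a $g$-special probability $b$ with support $F$, such that $S\subseteq E\cup F$ and:
\begin{enumerate}
\item[(a)] $u(S\cap E)\geqslant u(S)/64$ and $u(S\cap F)\geqslant u(S)/64$;
\item[(b)] if $I$ is an interval, $\eta>0$ and $\eff(g,I)\leqslant e^{-3/\eta}$, then $u(S\cap E\cap I)\leqslant\eta\,u(S)$;
\item[(c)] if $m\geqslant\max E$ and $b(Z)\leqslant2/N_m$, then $u(S\cap F\cap Z)\leqslant\eta_m\,u(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $G_0$ in the same way as $G$, but with the supremum restricted to the elementary functions and to the joins of $g',g''\in\G$ along $g'$-special probabilities; an empty supremum is $-\infty$. Since $D\geqslant0$, an induction on $g\in\G$ shows that $g(u)\leqslant\max_{\St}\sum_{S\in\St}G_0(Su)$, where $\St$ ranges over the partitions of $\supp u$. Let $\St$ attain this maximum. By \eqref{quasi},
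\[
G(u)\leqslant\sum_{S\in\St}G_0(Su)\leqslant\sum_{S\in\St}G(Su)\leqslant G(u).
\]
So equality holds throughout, and $G_0(Su)=G(Su)$ for all $S\in\St$.

Suppose that $S\in\St$ is not a singleton, and put $v=Su$. There is a join of two functions $g,g''\in\G$, along a $g$-special probability $b$, whose value at $v$ is at least $G(v)-\theta|v|/4$. Let $E$ and $F$ be their domains and $k=\max E$. Since $G(v)\geqslant G(Ev)+G(Fv)$ and $g''\leqslant G$, we have
\begin{equation}\label{slack}
\big(G(Ev)-g(Ev)\big)+\varepsilon_k\mathbf 1_{v(E)>0}\,D(Fv\|b)\leqslant\theta\Big(h(v(E),v(F))-\frac{|v|}4\Big)\leqslant\theta|v| .
\end{equation}
Both terms on the left are nonnegative. Hence $2\sqrt{v(E)v(F)}\geqslant|v|/4$, which gives (a).

For (b), let $v'=(E\cap I)v$. By Lemma \ref{convex} and the definition of the efficiency,
\[
g(Ev)\leqslant g(v')+g(Ev-v')+2\theta|v|\leqslant G(Ev)-\frac{3\theta}\eta|v'|+2\theta|v| .
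\]
Comparing with \eqref{slack}, we get $|v'|\leqslant\eta|v|$.

By (a) and \eqref{slack}, $D(Fv\|b)\leqslant2^k|v|$. Under the hypotheses of (c), inequality \eqref{ui} then gives $v(F\cap Z)\log(N_m/2)\leqslant2^{m+1}|v|$, and (c) follows from \eqref{param}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limits}]
The first inequality follows from \eqref{lower}. For the second, put $\eta=\eta_n$ and $\tau=e^{-3/\eta}$. Let $I_i$ be the smallest interval containing $\supp x_i$, let $Y_j=\supp y_j$, and let $m_j=\min Y_j$. We consider only pairs $(i,j)$ such that $I_i$ lies after $n$ and after $\supp w$, and before $m_j$. ``For almost all $j$'' means for all $j$ in a set belonging to $\V$.

For such a pair, let $z_{ij}=w+x_i+y_j$, and choose a probability $u_{ij}$ with
\begin{equation}\label{choiceu}
\Lambda(z_{ij},u_{ij})\geqslant\log\|z_{ij}\|-\eta .
\end{equation}
Let $\St_{ij}$ be the partition that Lemma \ref{parts} gives for $u_{ij}$. Call $S\in\St_{ij}$ \emph{crossing} if it meets both $I_i$ and $Y_j$. There are at most $\#I_i$ crossing parts, a bound that does not depend on $j$. Each of them comes with a pair $(g,b)$, sets $E$ and $F$, terms $b_1,\ldots,b_N$ and cuts $k_0<\dots<k_N$. By (a), $k_0\geqslant n$. Our aim is to remove a set of small mass so that no part is crossing any more.

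Say that a crossing part $S$ \emph{detects} an interval $I$ if $\eff(g,I)>\tau$ or if $I$ contains one of the cuts. Let $S\in\St_{ij}$ be crossing, and write $u=u_{ij}$.

\smallskip

Suppose first that $S$ does not detect $I_i$. Then $I_i$ lies before $k_0$, or between two consecutive cuts. In the first case we apply (b). In the second, $b(I_i)\leqslant1/N_{k_0}$ and we apply (c) with $m=k_0$. Either way,
\begin{equation}\label{light}
u(S\cap I_i)\leqslant\eta\,u(S).
\end{equation}

Suppose now that $S$ detects $I_i$. Call a term $b_r$ \emph{late} if $k_{r-1}\geqslant m_j$. Let $S^*\subseteq Y_j$ be the set of points of $S$ that lie in the support of a late term. At most one term that is not late meets $Y_j$, so (c) gives $u(S\cap F\cap Y_j)\leqslant\eta u(S)+u(S^*)$. If $S\cap E$ misses $Y_j$, this bounds $u(S\cap Y_j)$. Otherwise $S\cap F\subseteq Y_j$, and $u(S)\leqslant64u(S\cap F\cap Y_j)$ by (a). In both cases,
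\begin{equation}\label{heavy}
u(S\cap Y_j)\leqslant64\big(\eta\,u(S)+u(S^*)\big).
\end{equation}
Let $\D_{ij}$ be the set of crossing parts in $\St_{ij}$ that detect $I_i$. The coding is used to prove the following fact.

\begin{fact}\label{late}
$\displaystyle\lim_{i,\U}\lim_{j,\V}\sum_{S\in\D_{ij}}u_{ij}(S^*)=0$.
\end{fact}

\begin{proof}
Call $S\in\D_{ij}$ \emph{short} if $k_0<m_j$, and \emph{long} otherwise. Suppose that the fact is false. Then it is false for one of these two kinds, and for the rest of this proof we keep in $\D_{ij}$ only the parts of that kind. There are $\beta>0$ and an infinite set $\Omega$ such that
\[
\lim_{j,\V}\sum_{S\in\D_{ij}}u_{ij}(S^*)>2\beta\quad\text{for all }i\in\Omega .
\]
We shall find too many disjoint pieces of large norm in a single vector $y_j$.

\smallskip

\emph{Step 1: choosing the indices.} Fix $i\in\Omega$. We claim that there are only finitely many $i'$ such that, for almost all $j$, some member of $\D_{ij}$ detects $I_{i'}$. For almost all $j$, list $\D_{ij}$ as $S_{j,1},\ldots,S_{j,\#I_i}$, with repetitions if needed. As $\V$ is an ultrafilter, it is enough to consider $S_{j,t}$ for one fixed $t$, and the two ways of detecting separately. By Lemma \ref{few}, at most $C(\tau)$ indices $i'$ are detected through the efficiency for almost all $j$. Suppose that some $I_{i'}$ contains a cut of $S_{j,t}$ for almost all $j$, and let $q=\max I_{i'}$. Then $k_0\leqslant q$ for almost all $j$, so $S_{j,t}$ has at most $N_q+1$ cuts. Hence at most $N_q+1$ indices are detected through a cut for almost all $j$. This proves the claim.

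Fix an integer $L>e^{p/\beta}$. By the claim, we can choose $i_1<\dots<i_L$ in $\Omega$ such that, for almost all $j$,
\begin{equation}\label{nodetect}
\text{if $l<l'$, no member of $\D_{i_lj}$ detects $I_{i_{l'}}$.}
\end{equation}
Put $d=\sum_l\#I_{i_l}$. Fix $j$ such that \eqref{nodetect} holds, $m_j>\max I_{i_L}$, $d^2\eta_{m_j}<\beta$, and $\sum_{S\in\D_{i_lj}}u_{i_lj}(S^*)>2\beta$ for every $l$.

\smallskip

\emph{Step 2: separating two parts.} Let $l\neq l'$, $S\in\D_{i_lj}$ and $S'\in\D_{i_{l'}j}$. We mark the objects attached to $S'$ with a prime. We claim that there is a set $Z$ with
\begin{equation}\label{sep}
u_{i_lj}(S^*\cap Z)\leqslant\eta_{m_j},\qquad u_{i_{l'}j}(S'^*\setminus Z)\leqslant\eta_{m_j}.
\end{equation}

First, a late term $b_r$ of $S$ and a late term $b'_{r'}$ of $S'$ have different codes. Otherwise, as $\sigma$ is injective, we would have $g=g'$, $r=r'$, and $k_t=k'_t$ for $t\leqslant r-1$. Since $k_{r-1}\geqslant m_j$, the parts $S$ and $S'$ would detect the same intervals before $m_j$. Both would then detect $I_{i_{\max(l,l')}}$, contrary to \eqref{nodetect}.

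The claim is symmetric in $S$ and $S'$, so we may assume that $k_0\leqslant k_0'$. Let $m=\max(k_0',m_j)$, and put
\[
\nu=\frac1N\sum_{r:\,k_{r-1}\geqslant m}b_r,\qquad\nu'=\frac1{N'}\sum_{r:\,k'_{r-1}\geqslant m}b'_r .
\]
The terms in these sums are late and have codes at least $m$, and $N,N'\leqslant N_m$. By Lemma \ref{classes},
\[
|\nu\wedge\nu'|\leqslant NN'N_m^{-3}\leqslant1/N_m .
\]
Let $Z$ be the set of points of $\supp\nu'$ at which $\nu\leqslant\nu'$. Then $\nu(Z)\leqslant1/N_m$ and $\nu'(Z^c)\leqslant1/N_m$.

Whether the parts are short or long, the sum defining $\nu'$ contains all the late terms of $S'$. So $b'(S'^*\setminus Z)\leqslant1/N_m$, and (c) gives the second inequality in \eqref{sep}. If the parts are short, then $m=m_j$, and the first inequality follows in the same way. Suppose that they are long. The set $Z$ lies after $m$, so it meets at most one term $b_r$ with $k_{r-1}<m$. Hence $b(Z)\leqslant1/N_m+1/N_{k_0}\leqslant2/N_{k_0}$. Applying (c) with $k_0$ in place of $m$, we get $u_{i_lj}(S^*\cap Z)\leqslant\eta_{k_0}\leqslant\eta_{m_j}$.

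\smallskip

\emph{Step 3: the contradiction.} For each pair $S$, $S'$ as in Step 2, remove $S^*\cap Z$ from $S^*$ and $S'^*\setminus Z$ from $S'^*$. Let $T_l$ be the union of what remains of the sets $S^*$, $S\in\D_{i_lj}$. The sets $T_1,\ldots,T_L$ are pairwise disjoint subsets of $Y_j$. At most $d^2$ removals concern a given $l$, so $u_{i_lj}(T_l)>\beta$.

Fix $l$, and write $u=u_{i_lj}$ and $z=z_{i_lj}$. By \eqref{choiceu}, \eqref{chain} and \eqref{quasi}, and since $\frac1p+2\theta<1$,
\[
\log\|z\|-\eta\leqslant u(T_l)\log\|T_lz\|+(1-u(T_l))\log\|z\|+\log2 .
\]
As $\eta+\log2<1$, it follows that $\|T_ly_j\|=\|T_lz\|\geqslant e^{-1/\beta}\|z\|\geqslant e^{-1/\beta}\|y_j\|$. Now \eqref{lower} gives $Le^{-p/\beta}\leqslant1$, contrary to the choice of $L$.
\end{proof}

We return to the proposition. By Fact \ref{late}, it is enough to prove that
\[
\|z_{ij}\|\leqslant(1+\delta_n/2)\,M(w,x_i,y_j)
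\]
whenever $\sum_{S\in\D_{ij}}u_{ij}(S^*)\leqslant\eta/64$. Fix such a pair, and write $z$, $u$, $\St$ and $M$ for the corresponding objects.

Let $R$ be the union of the sets $S\cap I_i$, for the crossing parts $S$ that do not detect $I_i$, and of the sets $S\cap Y_j$, for those that do. By \eqref{light} and \eqref{heavy},
\[
\rho:=u(R)\leqslant65\eta\leqslant1/2 .
\]
For every $S\in\St$, the set $S\setminus R$ misses $I_i$ or misses $Y_j$. Let $P$ be the union of the sets $S\setminus R$ that miss $Y_j$, and $Q$ the union of the others. Then $P$, $Q$ and $R$ partition $\supp u$, and $Q$ misses $I_i$. In particular, $\|Pz\|^p+\|Qz\|^p\leqslant M^p$. By \eqref{quasi} and the superadditivity of $h$,
\begin{align*}
G(u)=\sum_{S\in\St}G(Su)&\leqslant\sum_{S\in\St}\Big(G((S\setminus R)u)+G((S\cap R)u)+2\theta h\big(u(S\setminus R),u(S\cap R)\big)\Big)\\
&\leqslant G(Pu)+G(Qu)+G(Ru)+2\theta h(1-\rho,\rho).
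\end{align*}
Together with \eqref{choiceu}, \eqref{chain} and \eqref{gibbs}, this gives
\begin{align*}
\log\|z\|-\eta&\leqslant\Lambda(z,Pu)+\Lambda(z,Qu)+\frac1ph(u(P),u(Q))+\Lambda(z,Ru)+h(1-\rho,\rho)\\
&\leqslant(1-\rho)\log M+\rho\log\|z\|+h(1-\rho,\rho).
\end{align*}
Therefore $\log(\|z\|/M)\leqslant2\eta+2h(65\eta,1-65\eta)$, and \eqref{param} finishes the proof.
\end{proof}

\section{What remains of the dichotomy}\label{sec5}

In this section we prove Theorem \ref{tri}. It rests on the following proposition.

\begin{prop}\label{positive}
Let $Y$ be an asymptotically stable space that does not contain $\ell_1$. Then, for some $1<p<\infty$, there is a normalized block sequence of $Y$ whose spreading model is $1$-equivalent to the unit vector basis of $\ell_p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{tri}]
Suppose that no block subspace is uniformly unstable. Then we can choose block subspaces $Y^1\supseteq Y^2\supseteq\dots$ with $\gap(Y^n)\leqslant1/n$. A block sequence whose $n$th term lies in $Y^n$ spans an asymptotically stable space $Y$. Either $Y$ contains $\ell_1$, or Proposition \ref{positive} applies to it.
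\end{proof}

Fix $Y$ as in Proposition \ref{positive}. Let $\T$ be the set of ultrafilters on the set $Y$ that contain a bounded set and, for every $n$, the set of finitely supported vectors of $Y_n$. We give $\T$ the Stone topology; the members of $\T$ that contain a given ball form a compact set. For $\alpha,\beta\in\T$ and a scalar $t$, let $t\alpha$ be the image of $\alpha$ under $x\mapsto tx$, and put
\[
\alpha+\beta=\big\{A\ \big|\ \{x\mid\{y\mid x+y\in A\}\in\beta\}\in\alpha\big\},\qquad\|\alpha\|=\lim_{x,\alpha}\|x\| .
\]
This addition is associative, and is continuous in $\alpha$ for fixed $\beta$ \cite{HS}. If $\|\alpha\|=1$, the usual diagonal extraction gives a normalized block sequence whose spreading model $(f_l)$ satisfies $\|\sum_{l\leqslant m}t_lf_l\|=\|t_1\alpha+\dots+t_m\alpha\|$.

\begin{lem}\label{sepcont}
The number $\|\alpha_1+\dots+\alpha_m\|$ is invariant under permutations of $\alpha_1,\ldots,\alpha_m\in\T$, and is separately continuous in them.
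\end{lem}

\begin{proof}
Suppose that $\alpha$, $\beta$ and $\gamma$ contain the ball of radius $R$. For $w\in Y_n$ with $\|w\|\leqslant R$, the two iterated limits of $\|w+x+y\|$ along $\alpha$ and $\beta$ differ by at most $2R\gap(Y_n)$. Taking the limit in $w$ along $\gamma$ gives $\|\gamma+\alpha+\beta\|=\|\gamma+\beta+\alpha\|$. This includes the case where $\gamma$ is the principal ultrafilter at $0$. So any final segment of a sum can be rotated cyclically, and these rotations generate all permutations. Each variable can thus be moved to the first position, where continuity holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Take $\gamma\in\T$ with $\|\gamma\|=1$. For $a=(a_1,\ldots,a_m)\in c_{00}$, put $\gamma_a=a_1\gamma+\dots+a_m\gamma$. Let $W$ be the completion of $c_{00}$ under the norm $a\mapsto\|\gamma_a\|$. It is the spreading model of a block sequence, so the unit vectors form a basis of $W$. By Lemma \ref{sepcont} this basis is symmetric, hence unconditional.

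If $W$ does not contain $c_0$, its basis is boundedly complete, and we claim that $W$ is stable. As in the proof of Theorem \ref{main}, it suffices to consider $\|a+a^i+b^j\|_W$, where $a\in c_{00}$ and $(a^i)$, $(b^j)$ are bounded block sequences. When the three supports are disjoint, this number is $\|\gamma_a+\gamma_{a^i}+\gamma_{b^j}\|$. By Lemma \ref{sepcont}, both of its iterated limits equal $\|\gamma_a+\lim_{i,\U}\gamma_{a^i}+\lim_{j,\V}\gamma_{b^j}\|$.

If $W$ is stable, apply Theorem \ref{KMthm}. If it contains $c_0$, apply James' theorem that every isomorph of $c_0$ contains $c_0$ almost isometrically \cite{Ja}. Doing this in a decreasing sequence of block subspaces and diagonalizing, we find $p\in[1,\infty]$ and a normalized block sequence $(a^n)$ of $W$ whose $n$th tail is $(1+o(1))$-equivalent to the unit vector basis of $\ell_p$ (of $c_0$ if $p=\infty$). Let $\alpha$ be a limit of $(\gamma_{a^n})$ along a nonprincipal ultrafilter. By Lemma \ref{sepcont},
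\begin{equation}\label{ptype}
\|t_1\alpha+\dots+t_m\alpha\|=\|(t_1,\ldots,t_m)\|_p\quad\text{for all scalars }t_1,\ldots,t_m.
\end{equation}
It remains to exclude the two extreme values of $p$.

\begin{fact}
$p\neq\infty$.
\end{fact}

\begin{proof}
Suppose that $p=\infty$. Consider the subsets of $\T$ in which every nonempty finite sum of elements, with repetitions allowed, has norm $1$. By \eqref{ptype}, $\{\alpha\}$ is such a set. The property passes to the generated semigroup and, by Lemma \ref{sepcont}, to the closure. A maximal such set is therefore a compact right topological semigroup, and so contains an idempotent \cite[Theorem 2.5]{HS}.

This idempotent contains the set $A=\{x\mid1/2<\|x\|<2\}$ and belongs to $\T$. The Galvin--Glazer construction \cite[Theorem 5.8]{HS}, with each new term chosen in a late enough tail, gives a block sequence all of whose finite sums lie in $A$. Such a sequence is equivalent to the unit vector basis of $c_0$. By James' theorem, every $Y_n$ then contains $c_0$ almost isometrically. But $x_i=e_1+\dots+e_{i-1}$ and $y_j=e_j$ form a ladder of gap $1$ in $c_0$. So $\gap(Y_n)\geqslant1$ for all $n$, a contradiction.
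\end{proof}

\begin{fact}
$p\neq1$.
\end{fact}

\begin{proof}
Suppose that $p=1$, and take a normalized block sequence with the spreading model given by \eqref{ptype}. By Rosenthal's $\ell_1$ theorem, it has a weakly Cauchy subsequence. Taking half-differences, we obtain a weakly null block sequence $(z_n)$ in $B_Y$ whose spreading model is $1$-equivalent to the unit vector basis of $\ell_1$.

We work in the compact set of those members of $\T$ that contain $\conv\{z_n\mid n\geqslant N\}$ for every $N$. Call a subset \emph{convex} if it is closed under $(\alpha,\beta)\mapsto t\alpha+(1-t)\beta$ for $0\leqslant t\leqslant1$, and \emph{flat} if all convex combinations of its elements have norm $1$. A nonprincipal ultrafilter on $\{z_n\mid n\in\N\}$ forms a flat singleton. By Lemma \ref{sepcont}, a maximal flat set is closed and convex. Inside it, choose a minimal nonempty closed convex set $\C$.

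Let $B$ be the unit ball of $Y^*$ with the weak$^*$ topology. For $V\subseteq B$, put
\[
\|\beta\|_V=\lim_{x,\beta}\ \sup_{f\in V}|f(x)| .
\]
The set $\{\beta\in\C\mid\|\beta\|_V\leqslant1/2\}$ is closed and convex, so it is empty or equal to $\C$. In the second case, call $V$ \emph{small}. Finite unions of small sets are small. Let $U$ be the union of all small open sets. Every compact subset of $U$ is small, and $B$ is not small, so $U\neq B$. By Baire's theorem in $B\setminus U$, there are an open set $V$ meeting $B\setminus U$ and an integer $N$ such that $|f(z_n)|\leqslant1/4$ for all $f\in\overline V\setminus U$ and $n\geqslant N$.

For $x\in\conv\{z_n\mid n\geqslant N\}$, the set $B_x=\{f\in\overline V\mid|f(x)|\geqslant1/2\}$ is a compact subset of $U$, hence small. Fix $\beta\in\C$ and $m\geqslant1$. Given $x_1,\ldots,x_{l-1}$ in this convex hull, $\beta$-almost every $x_l$ satisfies $|f(x_l)|\leqslant1/2+1/m$ for all $f\in B_{x_1}\cup\dots\cup B_{x_{l-1}}$. If $x_1,\ldots,x_m$ are chosen successively in this way, then each $f\in V$ satisfies $|f(x_l)|>1/2+1/m$ for at most one $l$. So the $m$-fold sum $\beta_m=\frac1m\beta+\dots+\frac1m\beta\in\C$ has $\|\beta_m\|_V\leqslant1/2+2/m$. A cluster point of $(\beta_m)$ now shows that $V$ is small, which contradicts $V\not\subseteq U$.
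\end{proof}

Thus $1<p<\infty$, and the proposition follows from \eqref{ptype}.
\end{proof}

\begin{cor}
In the Tsirelson space $T$ of \cite{FJ}, in its dual, and in Schlumprecht's space \cite{Sc}, every block subspace has a uniformly unstable block subspace.
\end{cor}

\begin{proof}
These spaces are reflexive, so they do not contain $\ell_1$. Let $(f_l)$ be a spreading model of a normalized block sequence. Then $\|f_1+\dots+f_m\|$ is at least $m/2$ in $T$, at most $2$ in $T^*$, and at least $m/\log_2(m+1)$ in Schlumprecht's space. This excludes the third case of Theorem \ref{tri}.
\end{proof}

The entropy formula of Section \ref{sec2} produces only lattice norms, so our method leaves the following question open.

\begin{question}
Does every asymptotically stable Banach space contain an unconditional basic sequence?
\end{question}

\end{document}
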